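# A short proof of Tian's completion theorem for bilinear resolvents, without spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian determined when $(I+mA+nB+mnC)^{-1}$ is an operator-valued Hausdorff moment sequence, assuming that the lowest spectral values of $A$ and $B$ are simple isolated eigenvalues and that a cyclicity condition holds. We give a short, self-contained proof. Necessity comes from the first nonzero coefficient of a power series, and sufficiency from a factorization of the pencil. No perturbation theory or block matrices are used, and the eigenvalues need not be assumed isolated.

## 1. Introduction

All operators are bounded and act on a complex Hilbert space $H$. Inner products are linear in the second variable, and $pq^*$ is the operator $v\mapsto\langle q,v\rangle p$. A *moment sequence* is a family
$$\int_{[0,1]^2}s^mt^n\,dE(s,t),\qquad m,n=0,1,2,\dots,$$
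where $E$ is a finite positive measure, scalar or operator-valued. Operator integrals are understood weakly. Put
$$L(x,y)=I+xA+yB+xyC .$$
Given $A,B\ge0$, an operator $C\ge0$ is a *positive completion* of $(A,B)$ if $L(m,n)^{-1}$ is a moment sequence.

### Known results

For scalars $a,b>0$, the positive completions are the numbers $0\le c\le ab$ (Anand, Chavan and Nailwal [1, Theorem 3.1]). Tian [5] posed the operator problem. He showed that $C=0$ is a completion exactly when $AB=BA$, and he settled the case of noncommuting positive definite $2\times2$ matrices. Related commutativity theorems appear in [2, 3].

Tian's main theorem [5, Theorem 5.1] is the following statement, with the additional hypothesis that $a$ and $b$ are isolated in the spectra. His is the only earlier proof I know.

**Theorem 1.** *Let $\dim H\ge2$ and let $A,B$ be positive and invertible. Put*
$$a=\min\sigma(A),\qquad b=\min\sigma(B),\qquad S=A-aI,\qquad T=B-bI.$$
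*Suppose that $\ker S=\mathbb Cq$ and $\ker T=\mathbb Cp$ for unit vectors $q,p$, and that $p$ is cyclic for $A$. Let $R=pq^*/\langle q,p\rangle$. Then $(A,B)$ has a positive completion if and only if there is a number $0<\gamma\le ab$ with*
$$ST=\gamma(I-R).\tag{1}$$
*The completion is then unique and equals*
$$C=BA-\gamma R=AB+BA-aB-bA+(ab-\gamma)I.\tag{2}$$
*Moreover, (1) is equivalent to*
$$S^{1/2}TS^{1/2}=\gamma(I-qq^*).\tag{3}$$

Here $\langle q,p\rangle\ne0$, since otherwise $q$ would be orthogonal to every $A^jp$.

### What is new

The proof in [5] has two long parts, and we replace both.

1. **Necessity.** In [5] this rests on an invariance theorem, Theorem 3.4 there. Its proof constructs the representing measures of resolvents and compares their tails. It then identifies two moving subspaces by proving norm convergence of their projections, which requires a spectral gap. Lemma 2 below gets the invariance from one inequality and one Taylor coefficient, and it holds without a gap.

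2. **Sufficiency.** In [5] the pair is put in a block normal form, positivity of $aA^{-1}+bB^{-1}-I$ is proved with a Schur complement, and a formula for $L^{-1}$ is verified by multiplication. We use the one-line factorization (7). It produces the formula for $L^{-1}$, and all the required positivity then follows by continuity. It also gives the bound $\gamma\le ab$.

The shorter argument proves more. Isolation of $a$ and $b$, and even the existence of $q$, follow from the existence of a completion (Corollary 3). The cases $C=0$ and $\dim H=2$, which have separate long proofs in [5], take a few lines each (Corollaries 4 and 5). The proof of Theorem 1 is contained in Sections 2 and 3.

Several ideas are kept from [5]: studying $BA-C$ through invariant spectral subspaces, the uses of cyclicity in Steps 1 and 2, and the assembly of the measure in Step 5. Formula (8) also appears there. Passing from inequalities between powers to an inclusion of spectral subspaces is the idea behind Olson's description of the spectral order [4]. No result of these papers is assumed.

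We use the spectral theorem and the bounded case of Carlson's theorem:

> A bounded holomorphic function $f$ on $\operatorname{Re}z>0$ that vanishes at $1,2,3,\dots$ is zero.

Indeed, $N$ applications of the Schwarz lemma give $|f(x)|\le\|f\|_\infty\prod_{m=1}^N\frac{|x-m|}{x+m}$ for $x>0$. The product tends to $0$ because $\sum 1/m=\infty$.

## 2. The invariance lemma

**Lemma 2.** *Let $C$ be a positive completion of any pair $A,B\ge0$, and put $D=BA-C$. Let $r\ge0$ and let $P$ be the spectral projection of $B$ for $[0,r]$. Then*
$$DA^jPH\subseteq PH\qquad(j=0,1,2,\dots).$$

*Proof.* Let $E$ represent $F=L^{-1}$. We first note that
$$F(x,y)=\int s^xt^y\,dE(s,t)\qquad(x\ge0,\ y>0).\tag{4}$$
Fix one variable in $[0,\infty)$ and let the other range over the open right half-plane. Then $\operatorname{Re}L\ge I$, so $F$ is holomorphic with $\|F\|\le1$. The integral is also bounded and holomorphic. Carlson's theorem, applied to matrix coefficients first in $x$ for integer $y$, and then in $y$ for real $x\ge0$, gives (4).

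For $x\ge0$ put
$$W_x=(I+xA)^{-1},\qquad M_x=(B+xC)W_x=B-xDW_x,$$
so that $F(x,y)=W_x(I+yM_x)^{-1}$. Differentiating (4) and using $s^x\le1$, we get
$$(-\partial_y)^kF(x,y)=\int s^xt^y|\log t|^k\,dE\le(-\partial_y)^kF(0,y).$$
Letting $y\downarrow0$ and dividing by $k!$ gives
$$W_xM_x^k\le B^k\qquad(k=0,1,2,\dots).\tag{5}$$

Since $W_xM_x=W_x(B+xC)W_x\ge0$, the operator $M_x$ is positive for the equivalent inner product $(u,v)_x=\langle u,W_xv\rangle$. Let $N_x$ be its spectral subspace for $[0,r]$. For $v\in PH$, (5) gives $(v,M_x^kv)_x\le r^k\|v\|^2$ for all $k$. Hence the spectral measure of $M_x$ at $v$ has no mass above $r$. Thus $PH\subseteq N_x$.

Fix $v\in PH$ and put $z(x)=M_xv-PM_xv$. Both terms lie in $N_x$, so
$$\langle z(x),W_xM_xz(x)\rangle\le r\,\langle z(x),W_xz(x)\rangle.\tag{6}$$
Since $(I-P)Bv=0$, for small $x$ we have
$$z(x)=\sum_{j\ge0}(-x)^{j+1}(I-P)DA^jv .$$
Suppose that some coefficient is nonzero, and let $u=(I-P)DA^jv$ be the first such. Divide (6) by $x^{2j+2}$ and let $x\downarrow0$. This gives $\langle u,Bu\rangle\le r\|u\|^2$, which is impossible for a nonzero vector in the spectral subspace of $B$ for $(r,\infty)$. So all the coefficients vanish. ∎

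## 3. Proof of Theorem 1

We have $R^2=R$, $Rp=p$, $RA=aR$ and $BR=bR$. So whenever $C=BA-\gamma R$, the pencil $L(x,y)=(I+yB)(I+xA)-\gamma xyR$ factors for $x,y\ge0$ as
$$L(x,y)=(I+yB)(I-\theta R)(I+xA),\qquad \theta=\frac{\gamma xy}{(1+ax)(1+by)}.\tag{7}$$

### Necessity and uniqueness

Let $C$ be a positive completion, and put $D=BA-C$.

**Step 1: $D$ is a multiple of $R$.** Lemma 2 with $r=b$ gives $DA^jp\in\mathbb Cp$ for all $j$. By cyclicity, $D=pw^*$ for some $w\in H$.

The operator $C$ also completes $(B,A)$, and $AB-C=D^*$. Lemma 2 for this pair, with $r=a$ and $j=0$, gives $D^*q=\langle p,q\rangle w\in\mathbb Cq$. Hence $D=\gamma R$ for some $\gamma\in\mathbb C$.

**Step 2: (1) and (2) hold.** The operator
$$Z=ST+\gamma R=AB+BA-aB-bA+abI-C$$
is self-adjoint. Since $RS=0$, we have $ZS=STS$, and taking adjoints gives $SZ=STS$. Thus $Z$ commutes with $A$. As $Zp=\gamma p$ and $p$ is cyclic, $Z=\gamma I$. This is (1) and (2). Since $R\ne I$, equation (1) determines $\gamma$, so $C$ is unique.

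**Step 3: $0<\gamma\le ab$.** Choose $v$ with $Sv\ne0$. Then $Sv\perp q$, so $Sv\notin\mathbb Cp=\ker T$. From $STS=\gamma S$ we get $\gamma\langle v,Sv\rangle=\langle Sv,TSv\rangle>0$, so $\gamma>0$.

In (7), $\theta$ takes every value in $[0,\gamma/(ab))$. It never equals $1$, because $L(x,y)\ge I$ is invertible and $I-R$ is not. Hence $\gamma\le ab$.

### Sufficiency

Assume (1) with $0<\gamma\le ab$, and define $C=BA-\gamma R$.

**Step 4: the inverse, and positivity.** Let $x,y\ge0$. Now $\theta<1$, so $I-\theta R$ has the inverse $(I-\theta(I-R))/(1-\theta)$. Put $c=ab-\gamma$ and
$$X=(1+ax)(I+xA)^{-1},\qquad Y=(1+by)(I+yB)^{-1},$$
$$h(x,y)=(1+ax)(1+by)(1-\theta)=1+ax+by+cxy .$$
Since $I-X=\frac{x}{1+ax}XS$ and $I-Y=\frac{y}{1+by}TY$, equation (1) gives $(I-X)(I-Y)=\theta X(I-R)Y$. Inverting (7) therefore yields
$$h\,L^{-1}=X\bigl(I-\theta(I-R)\bigr)Y=XY-(I-X)(I-Y)=X+Y-I.\tag{8}$$

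In particular, $L(x,y)$ is self-adjoint and invertible on the whole quadrant. The function $\min\sigma(L(x,y))$ is continuous, never zero, and equal to $1$ at the origin. So $L\ge0$ throughout, and by (8) also $X+Y-I\ge0$. Letting $x=y\to\infty$ in $L/x^2$ and in $X+Y-I$, we obtain
$$C\ge0,\qquad K:=aA^{-1}+bB^{-1}-I\ge0 .$$

**Step 5: the measure.** Since $X=aA^{-1}+(I-aA^{-1})(I+xA)^{-1}$, and likewise for $Y$, formula (8) reads
$$L(m,n)^{-1}=\frac{K+(I-aA^{-1})(I+mA)^{-1}+(I-bB^{-1})(I+nB)^{-1}}{h(m,n)}.\tag{9}$$
Moment sequences are closed under sums, and scalar ones under convergent series: add the measures. They are also closed under multiplication by scalar moment sequences: push the product measure forward under $((s,t),(s',t'))\mapsto(ss',tt')$. So it suffices to treat $1/h$ and the three terms of the numerator.

The constant $K\ge0$ is represented by a point mass at $(1,1)$. By the functional calculus,
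$$(I-aA^{-1})(I+mA)^{-1}=\int_0^1s^m\,(I-aA^{-1})A^{-1}s^{A^{-1}-I}\,ds,$$
and the density is positive because $A\ge aI$. The term in $B$ is treated in the same way.

For $\alpha>0$ and $\lambda,\mu\ge0$,
$$\frac1{\alpha+\lambda m+\mu n}=\int_0^1(u^\lambda)^m(u^\mu)^n\,u^{\alpha-1}\,du\tag{10}$$
is a moment sequence. This covers $1/h$ when $c=0$. When $c>0$, we have $\gamma<ab$ and $c\,h(m,n)=(b+cm)(a+cn)-\gamma$. Hence
$$\frac1{h(m,n)}=\sum_{k\ge0}\frac{c\,\gamma^k}{(b+cm)^{k+1}(a+cn)^{k+1}},$$
which is a moment sequence by (10). Thus $C$ is a positive completion.

### Equivalence of (1) and (3)

Both $S$ and $S^{1/2}$ have range dense in $q^\perp$. The operator $U=ST-\gamma(I-R)$ annihilates $p\notin q^\perp$, so $U=0$ if and only if $US=0$. The self-adjoint operator $V=S^{1/2}TS^{1/2}-\gamma(I-qq^*)$ annihilates $q$, so $V=0$ if and only if $S^{1/2}VS^{1/2}=0$. Finally,
$$US=STS-\gamma S=S^{1/2}VS^{1/2}.$$
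This completes the proof of Theorem 1. ∎

## 4. Consequences

The first consequence shows that several hypotheses of [5, Theorem 5.1] are in fact necessary conditions.

**Corollary 3.** *Let $\dim H\ge2$ and let $A,B$ be positive and invertible. Suppose that $b=\min\sigma(B)$ is a simple eigenvalue whose eigenvector $p$ is cyclic for $A$. If $(A,B)$ has a positive completion, then $a=\min\sigma(A)$ is a simple eigenvalue of $A$, and $a,b$ are isolated in $\sigma(A),\sigma(B)$ respectively.*

*Proof.* As in Step 1, $D=pw^*$. If $w=0$, then $BA=C$ is self-adjoint, so $A$ commutes with $B$ and preserves $\mathbb Cp$. This contradicts cyclicity, so $w\neq0$.

For $r>a$, the spectral projection $Q$ of $A$ for $[0,r]$ is nonzero, so $Qp\ne0$ by cyclicity. Lemma 2 for $(B,A)$ gives $D^*Qp=\|Qp\|^2w\in QH$. As $r>a$ was arbitrary, $Aw=aw$. This eigenvalue is simple because $A$ has a cyclic vector.

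Theorem 1 now applies, and (1) gives
$$\gamma S=STS\le\|T\|S^2,\qquad \gamma T=TST\le\|S\|T^2 .$$
So $\sigma(S)$ misses $(0,\gamma/\|T\|)$ and $\sigma(T)$ misses $(0,\gamma/\|S\|)$. ∎

**Corollary 4** ([5, Theorem 3.5]). *For $A,B\ge0$, the sequence $(I+mA+nB)^{-1}$ is a moment sequence if and only if $AB=BA$.*

*Proof.* Lemma 2 with $C=0$ and $j=0$ gives $B(I-P)AP=0$. Since $B$ is injective on $(I-P)H$, we get $(I-P)AP=0$, so $A$ commutes with $P$. This holds for every $r\ge0$, hence $AB=BA$. For the converse, integrate (10), with $\alpha=1$, against the joint spectral measure of $(A,B)$. ∎

**Corollary 5** ([5, Theorem 4.1]). *Noncommuting positive definite $2\times2$ matrices $A,B$ have a positive completion if and only if*
$$C_0:=\|B\|A+\|A\|B-\|A\|\|B\|I\ge0,$$
*and then $C_0$ is the only one.*

*Proof.* The matrices have simple spectra and no common eigenvector. So Theorem 1 applies, and $p,q$ are linearly independent. The matrix
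$$BA-C_0=(\|B\|I-B)(\|A\|I-A)$$
is a multiple of $pp^*qq^*$, hence of $R$. If $C$ is a completion, then $C-C_0$ is a self-adjoint multiple of $pq^*$, so $C=C_0$.

Conversely, let $C_0\ge0$. Steps 2 and 3 use only that $C=BA-\gamma R\ge0$, so they apply to $C_0$. By Theorem 1, $C_0$ is a completion. ∎
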